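# A Near-Optimal Algorithm for Distributed Optimization with Client Sampling under Similarity and Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the communication needed to minimize an average of $n$ convex functions that are held by different clients and whose Hessians differ from the average Hessian by at most $\delta$. When the average is $\mu$-strongly convex, the best previous upper bound we know of is $\tilde{\mathcal O}(n+n^{3/4}\sqrt{\delta/\mu})$ messages. We prove two results. First, we give a randomized algorithm that uses $\tilde{\mathcal O}(n+\sqrt{n\delta/\mu})$ messages, and $\tilde{\mathcal O}(n+\sqrt{n\delta/\epsilon})$ messages without strong convexity. It needs no bound on the curvature of the functions or on their third derivatives. Second, we show that a classical hard instance gives matching lower bounds, up to logarithmic factors, for linear-span algorithms with unlimited local computation and arbitrary client selection. The main new tool is an inequality that controls the noise of a variance-reduced gradient in situations where the usual variance bound is false.

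## 1 Introduction

This paper is about the distributed problem

$$\min_{x\in\mathbb R^d}\Big[f(x)=\frac1n\sum_{i=1}^n f_i(x)\Big],\tag{1}$$

where $n\ge3$ and client $i$ holds a convex differentiable function $f_i\colon\mathbb R^d\to\mathbb R$. The average $f$ is $\mu$-strongly convex for some $\mu\ge0$ and has a minimizer $x^*$ with $\|x^*\|\le R$. The clients are *similar*: for some $\delta>0$, the differences $r_i=f_i-f$ satisfy

$$\|\nabla r_i(x)-\nabla r_i(x')\|\le\delta\|x-x'\|\quad\text{for all } i \text{ and all } x,x'\in\mathbb R^d.\tag{A1}$$

For twice differentiable functions, this is the standard condition $\|\nabla^2f_i(x)-\nabla^2f(x)\|\le\delta$. Our aim is a *near-optimal distributed algorithm with client sampling* for problem (1).

*Distributed* means that a server reaches the functions through *contacts*. In one contact, it sends $\mathcal O(1)$ vectors to one client, which does any amount of local work and returns $\mathcal O(1)$ vectors. *Client sampling* means that the server may choose whom to contact and pays for each contact, so that one gradient of $f$ costs $n$. This is the complexity measure of Khaled and Jin (2023) and Lin et al. (2023). *Near-optimal* means that the number of contacts needed for an $\epsilon$-accurate solution matches a lower bound up to logarithmic factors.

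For $\mu=0$, we call $\hat x$ $\epsilon$-accurate if $\mathbb E[f(\hat x)-f(x^*)]\le\epsilon$. For $\mu>0$, we require $\mathbb E\|\hat x-x^*\|^2\le\epsilon\|x^*\|^2$, where $\epsilon\le1/4$.

### 1.1 Related Work

**Similarity with full participation.** DANE (Shamir et al., 2014) uses a local function as a model of $f$. Arjevani and Shamir (2015) proved that $\Omega(\sqrt{\delta/\mu}\log(1/\epsilon))$ communication rounds are necessary. For general convex functions, this was attained up to logarithmic factors by Tian et al. (2022) and exactly by Kovalev et al. (2022). These methods contact every client in every round, so they use $\tilde{\mathcal O}(n+n\sqrt{\delta/\mu})$ contacts.

**Similarity with client sampling.** Khaled and Jin (2023) reduced the number of contacts to $\tilde{\mathcal O}(n+n^{3/4}\sqrt{\delta/\mu})$ for strongly convex clients. Lin et al. (2023) obtained this rate with fewer logarithmic factors and without convexity of the clients. Both papers need only a mean-square version of (A1), and Lin et al. proved that the exponent $3/4$ is optimal under that weaker condition. Under (A1) itself, the known finite-sum lower bounds give only the exponent $1/2$. To our knowledge, this gap has remained open. A recent preprint of Wang (2026) concerns similarity with a cap on participation; we did not have its full text and make no comparison with it.

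**Finite sums without similarity.** If every $f_i$ is convex and $L$-smooth, the optimal complexity is $\tilde\Theta(n+\sqrt{nL/\mu})$ (Allen-Zhu, 2018; Woodworth and Srebro, 2016). Such functions satisfy (A1) with $\delta=L$, but the case of interest is $\delta\ll L$. For quadratics, the preconditioner $\nabla^2f_1+2\delta I$ replaces $L/\mu$ by $\mathcal O(1+\delta/\mu)$. Its nonlinear analogue is a variance-reduced Bregman method. The guarantees of Dragomir et al. (2021) for such methods contain an additional factor that depends on the regularity of the reference function, and (A1) does not control this factor.

**Second-order finite-sum methods.** Tsedenov and Kovalev (2026) obtained the near-optimal complexity $\tilde{\mathcal O}(n+n^{6/7}\epsilon^{-2/7})$ under mean-square Lipschitz Hessians. Their method is our starting point. It builds on the anchored variance-reduced extragradient method of Alacaoglu and Malitsky (2022); see also Carmon et al. (2019). For convex components with individually Lipschitz Hessians, Zhang et al. (2026) lowered the exponent $6/7$ to $5/7$ by bounding the variance by a Bregman divergence. Section 2.1 shows that the analogous variance bound fails under (A1).

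### 1.2 Main Contributions

Section 2 presents an algorithm for problem (1) whose number of contacts is

$$\mathcal O\Big(n\log n+\log^{3/2}\!n\,\sqrt{n\delta R^2/\epsilon}\Big)\quad\text{if }\mu=0,$$

$$\mathcal O\Big(\big(n\log n+\log^{3/2}\!n\,\sqrt{n\delta/\mu}\big)\log(1/\epsilon)\Big)\quad\text{if }\mu>0.$$

Up to logarithms, this improves the leading term of the best previous bound by a factor of $n^{1/4}$. The server needs no data, and the clients keep no state between contacts.

Section 3 proves the lower bounds $\Omega(n+\sqrt{n\delta R^2/\epsilon})$ and $\Omega(n+\sqrt{n\delta/\mu}\log(1/\epsilon))$. The construction there is essentially that of Woodworth and Srebro (2016), and we verify that unlimited local work does not defeat it. The new result is the upper bound, which rests on Lemma 1.

**Notations.** All norms are Euclidean or spectral. For a differentiable function $h$, convex or not, we write $D_h(x,y)=h(x)-h(y)-\langle\nabla h(y),x-y\rangle$. The symbols $\tilde{\mathcal O}$ and $\tilde\Theta$ hide logarithmic factors.

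## 2 Near-Optimal Algorithm with Client Sampling

### 2.1 The Algorithm and its Construction

The algorithm has four components, which we describe from the outer loop inward.

**Acceleration.** The outer loop is the accelerated proximal extragradient method of Monteiro and Svaiter (2013) with a fixed parameter $\lambda\in(0,\delta]$. Each iteration approximately minimizes

$$F(x)=\frac1n\sum_{i=1}^nF_i(x),\qquad F_i(x)=f_i(x)+\frac\lambda2\|x-y\|^2,\tag{2}$$

for some center $y$. Note that $F_i-F=r_i$. Let $\kappa=\delta/\lambda$. To obtain our rates, we must solve (2) with $\tilde{\mathcal O}(n)$ contacts when $\kappa\approx n$. Earlier methods do so for $\kappa\approx\sqrt n$.

**Extragradient with an implicit model.** The inner iteration of Tsedenov and Kovalev (2026) combines three devices. A Taylor model carries the large curvature and is treated implicitly. An extragradient step then corrects the error of the model using one sampled component. Finally, an anchor term pulls the iterate toward a reference point $w$, which produces a negative term that cancels the sampling noise.

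We keep this structure. Hessians are too large to send, but (A1) makes the function of any client a good model. For a client $c$, a point $x$ and a vector $v$, let $\mathrm{Local}_c(x,v)$ be a point $x'$, chosen by a deterministic rule, such that

$$\big\|v+\nabla F_c(x')-\nabla F_c(x)+\rho(x'-x)\big\|\le\delta\|x'-x\|,\qquad\rho=5\delta.\tag{3}$$

The minimizer of $u\mapsto\langle v,u\rangle+D_{F_c}(u,x)+\frac\rho2\|u-x\|^2$ is one such point, and computing it takes one contact. This is the DANE subproblem, with a relative error tolerance similar to that of Kovalev et al. (2022).

**A Bregman anchor.** A Euclidean anchor yields a negative multiple of $\|x-w\|^2$, which makes no use of the convexity of the clients. We anchor with $D_F(x,w)$ instead. That is, we run the inner iterations on $\frac12[F(x)+D_F(x,w)]$, whose gradient is $\nabla F(x)-\frac12\nabla F(w)$. Its estimator, in the style of Johnson and Zhang (2013), is

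$$v=\frac1b\sum_{l=1}^b\big[\nabla F_{i_l}(x)-\nabla F_{i_l}(w)\big]+\frac12\nabla F(w),\tag{4}$$

where $i_1,\dots,i_b$ are independent and uniform on $\{1,\dots,n\}$. The error of this estimator is

$$\xi=\frac1b\sum_{l=1}^b\big[\nabla r_{i_l}(x)-\nabla r_{i_l}(w)\big],\qquad\mathbb E\xi=0.\tag{5}$$

**Logarithmic batches.** A standard analysis would now use the inequality $\mathbb E\|\xi\|^2=\mathcal O(\delta D_F(x,w)/b)$. It is false. Give half of the clients each of the functions $\frac h2(x_1\pm\delta x_2/h)^2$, so that $r_i(x)=\pm\delta x_1x_2$. For $w=0$ and $x=(0,1)$, we get $\mathbb E\|\xi\|^2=\delta^2/b$, while $D_F(x,w)\to\lambda/2$ as $h\to\infty$. The inequality thus fails by a factor of order $\kappa$.

In this example the noise points in a direction of high curvature, where it hardly moves the implicit step. We therefore bound the correlation between the noise and the step, rather than the variance. Lemma 1 shows that a batch of logarithmic size is enough for this, however quickly the curvature varies.

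The parameters are

$$J=\lceil2\ln(4\kappa)\rceil,\qquad b=16J,\qquad T=\lceil20\kappa\rceil,\qquad S=\lceil4\log_2(17\kappa)\rceil.\tag{6}$$

> **Algorithm 1.** Input: $\bar x_0=z_0\in\mathbb R^d$, $\lambda\in(0,\delta]$, $K\ge1$.
>
> 1. For $k=0,\dots,K-1$:
>    - $y_k=\frac k{k+2}\bar x_k+\frac2{k+2}z_k$
>    - $\bar x_{k+1}=\mathrm{Solve}(y_k)$
>    - $z_{k+1}=z_k-\frac{k+1}{2\lambda}\nabla f(\bar x_{k+1})$
> 2. Return $\bar x_K$.

> **Algorithm 2.** Procedure $\mathrm{Solve}(y)$, with $F$ and $F_i$ defined in (2).
>
> 1. Set $w_0=\mathrm{Local}_1(y,\nabla F(y))$.
> 2. For $s=0,\dots,S-1$:
>    - Compute $\nabla F(w_s)$ and set $x_0=w_s$.
>    - For $t=0,\dots,T-1$:
>      - Sample $i_1,\dots,i_b,j$ independently and uniformly.
>      - Compute $v_t$ by (4) with $x=x_t$ and $w=w_s$.
>      - $x_{t+1/2}=\mathrm{Local}_{i_1}(x_t,v_t)$
>      - $x_{t+1}=x_t-\frac1\rho\big[v_t+\nabla F_j(x_{t+1/2})-\nabla F_j(x_t)\big]$
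>    - Choose $w_{s+1}$ uniformly from $x_{1/2},\dots,x_{T-1/2}$.
> 3. Return $\mathrm{Local}_1(w_S,\nabla F(w_S))$.

### 2.2 Convergence Analysis

All random variables in the algorithm take finitely many values, so all expectations below exist. In Lemmas 1–5 we fix $y$ and write $u^*$ for the minimizer of $F$. Proofs are in Appendix A.

The first lemma is the core of the analysis. Its point $X$ may depend on the batch in any way.

**Lemma 1.** *Fix $x,w\in\mathbb R^d$, and define $\xi$ by (5) with $b$ from (6). Let $X$ be any $\mathbb R^d$-valued function of $(i_1,\dots,i_b)$. Then*

$$-\mathbb E\langle\xi,X\rangle\le\tfrac12\,\mathbb E D_F(X,w)+\delta\,\mathbb E\|X-x\|^2.$$

The anchor cancels the first term on the right, and the extragradient step cancels the second. What remains is a recursion for the function

$$\Psi(w)=\tfrac12[F(w)-F(u^*)]+D_F(u^*,w).$$

Lemma 2 states this recursion, and Lemma 3 sums it over one inner loop.

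**Lemma 2.** *Let $\mathbb E_t$ be the expectation conditional on the history before iteration $t$ of inner loop $s$. Then*

$$\mathbb E_t\Big[\Psi(x_{t+1/2})+\frac\rho2\|x_{t+1}-u^*\|^2\Big]\le\frac12D_F(u^*,w_s)+\frac\rho2\|x_t-u^*\|^2.$$

**Lemma 3.** *For $0\le s<S$, we have $\mathbb E\Psi(w_{s+1})\le\frac12\mathbb E\Psi(w_s)$.*

Since $F$ need not be smooth, a point near $u^*$ may have a large gradient. The first and last steps of Algorithm 2 deal with this.

**Lemma 4.** *If $x'=\mathrm{Local}_c(x,\nabla F(x))$, then $\|\nabla F(x')\|\le10\delta\|x-u^*\|$.*

Lemmas 3 and 4 give the relative error condition that the outer loop needs.

**Lemma 5.** *The point $\hat x=\mathrm{Solve}(y)$ satisfies*

$$\mathbb E\|\nabla f(\hat x)+\lambda(\hat x-y)\|^2\le\lambda^2\,\mathbb E\|\hat x-y\|^2.$$

We can now state the convergence rate and the resulting complexity.

**Theorem 1.** *Let each $f_i$ be convex and differentiable, and let (A1) hold. With $\lambda=\delta\ln n/n$, Algorithm 1 makes $\mathcal O(Kn\log n)$ contacts, and*

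$$\mathbb E[f(\bar x_K)-f(x^*)]\le\frac{2\delta\ln n}{nK^2}\,\|z_0-x^*\|^2.$$

**Corollary 1.** *If $\mu=0$, Algorithm 1 finds an $\epsilon$-accurate solution with*

$$\mathcal O\Big(n\log n+\log^{3/2}\!n\,\sqrt{n\delta R^2/\epsilon}\Big)$$

*contacts. If $\mu>0$, Algorithm 1 with restarts finds an $\epsilon$-accurate solution with*

$$\mathcal O\Big(\big(n\log n+\log^{3/2}\!n\,\sqrt{n\delta/\mu}\big)\log(1/\epsilon)\Big)$$

*contacts. The hidden constants are absolute.*

## 3 Lower Complexity Bounds

### 3.1 Lower Bounds

We now show that Corollary 1 can be improved by at most logarithmic factors. We use a span model in the spirit of Arjevani and Shamir (2015), and we also give the server free access to $f_1$.

Call a linear subspace $\mathcal V$ *$i$-invariant* if $\nabla f_i(\mathcal V)\subseteq\mathcal V$. Let $\mathcal V_0$ be the smallest $1$-invariant subspace. If the $k$-th contact is with client $i$, let $\mathcal V_k$ be the smallest subspace that contains $\mathcal V_{k-1}$ and is both $1$-invariant and $i$-invariant. We require the output after $C$ contacts to satisfy

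$$\hat x\in\mathcal V_C.\tag{A2}$$

The clients and the number $C$ may be chosen adaptively and at random.

The hard instance has $P=\lfloor(n-1)/2\rfloor$ blocks $x=(x^1,\dots,x^P)$, each in $\mathbb R^H$. Let $a>0$, and let $q\in(0,1]$ solve $(1-q)^2/q=2n\mu/\delta$. For $z\in\mathbb R^H$, put $z_0=a$ and define the links

$$h_k(z)=(z_{k-1}-z_k)^2\quad(1\le k\le H),\qquad h_{H+1}(z)=(1-q)z_H^2.$$

Two clients share each block $p=1,\dots,P$:

$$f_{2p}(x)=\frac\mu2\|x\|^2+\frac\delta4\sum_{k\text{ odd}}h_k(x^p),\qquad f_{2p+1}(x)=\frac\mu2\|x\|^2+\frac\delta4\sum_{k\text{ even}}h_k(x^p).\tag{7}$$

Every other client, including client 1, holds $\frac\mu2\|x\|^2$.

**Lemma 6.** *These functions are $\mu$-strongly convex and satisfy (A1). Their average has a unique minimizer, with entries $(x^*)^p_k=aq^k$.*

**Lemma 7.** *Under (A2), there are integers $s_1,\dots,s_P\in[0,H]$ with $\sum_ps_p\le C$ such that $\hat x^p_k=0$ whenever $k>s_p$.*

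These two lemmas lead to the following bound.

**Theorem 2.** *Let $n\ge3$, $\delta,R,\epsilon>0$ and $\mu\ge0$, with $\epsilon\le1/4$ if $\mu>0$. There is an instance of problem (1) that satisfies (A1) and $\|x^*\|=R$, on which every algorithm that obeys (A2) and returns an $\epsilon$-accurate solution has*

$$\mathbb EC=\Omega\Big(n+\sqrt{n\delta R^2/\epsilon}\Big)\ \text{ if }\mu=0,\qquad\mathbb EC=\Omega\Big(n+\sqrt{n\delta/\mu}\,\log(1/\epsilon)\Big)\ \text{ if }\mu>0.$$

### 3.2 Discussion

**Algorithm class.** Condition (A2) allows any number of local gradient steps in one contact. It also allows proximal steps. Indeed, if the center and the linear term of a proximal problem for $f_i$ lie in an $i$-invariant subspace, then its minimizer over that subspace is its global minimizer. Hence Algorithm 1, started at the origin, obeys (A2) when (3) is solved exactly or by a gradient method.

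**What remains open.** For $\mu=0$, and for $\mu>0$ with $\delta/\mu\ge n$, our bounds differ by a factor of $\mathcal O(\log^{3/2}n)$. For $\delta/\mu<n$, they may differ by a further factor of $\log(1/\epsilon)$. We do not know which of these logarithms are necessary. Also, we have minimized the total number of contacts. We do not determine whether the same total can be reached within $\tilde{\mathcal O}(1+\sqrt{\delta/\mu})$ parallel rounds.

## A Proofs for Section 2

### A.1 Proof of Lemma 1

**Normalization.** Since $\mathbb E\xi=0$, we may translate so that $w=0$. Adding an affine function to each $F_i$ preserves $\xi$, $D_F$, convexity and (A1). So we may also assume that $F_i(0)=0$ and $\nabla F_i(0)=0$ for all $i$. Then $\nabla r_i(0)=0$ and $F(z)=D_F(z,w)\ge\frac\lambda2\|z\|^2$. Define

$$\Delta=\mathbb EF(X),\qquad U=\mathbb E\|X-x\|^2,\qquad W=\mathbb E\|X\|^2\le2\Delta/\lambda.$$

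Let $X_l=\mathbb E[X\mid i_1,\dots,i_l]$ for $0\le l\le b$, and let $d_l=X_l-X_{l-1}$. Orthogonality of martingale differences and Jensen's inequality give

$$\sum_{l=1}^b\mathbb E\|d_l\|^2\le U,\qquad\mathbb E\|X_l-x\|^2\le U,\qquad\mathbb E\|X_l\|^2\le W,\qquad\mathbb EF(X_l)\le\Delta.\tag{8}$$

For $\alpha\in[0,1]$, define

$$N(\alpha)=-\frac1b\sum_{l=1}^b\mathbb E\big\langle\nabla r_{i_l}(\alpha X_{l-1}),d_l\big\rangle.$$

Note that $N(0)=0$.

**Step 1: reduction to $N(1)$.** The index $i_l$ is independent of $X_{l-1}$, and $\sum_ir_i=0$. Therefore

$$\mathbb E\langle\nabla r_{i_l}(x),X\rangle=\mathbb E\langle\nabla r_{i_l}(x),X_l\rangle=\mathbb E\langle\nabla r_{i_l}(x),d_l\rangle.$$

Using (A1), the Cauchy–Schwarz inequality, (8) and $b\ge16$, we get

$$-\mathbb E\langle\xi,X\rangle\le N(1)+\frac\delta b\sum_{l=1}^b\mathbb E\big[\|X_{l-1}-x\|\,\|d_l\|\big]\le N(1)+\frac\delta b\sqrt{bU}\sqrt U\le N(1)+\frac\delta4U.\tag{9}$$

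The same argument shows that

$$|N(\beta)-N(\alpha)|\le\frac\delta4|\beta-\alpha|\sqrt{WU}\qquad\text{for all }\alpha,\beta\in[0,1].\tag{10}$$

**Step 2: an increment bound from convexity.** Fix $0<\alpha<\beta<1$ and an index $l$. Write $i=i_l$, $A=X_{l-1}$ and $B=X_l$. Since $F_i=F+r_i$ is convex,

$$0\le D_F(\beta B,\alpha A)+D_{r_i}(\beta B,\alpha A).$$

By the definition of $D$, these two terms expand as

$$D_F(\beta B,\alpha A)=F(\beta B)-F(\beta A)+D_F(\beta A,\alpha A)-\beta\langle\nabla F(\alpha A),d_l\rangle,$$

$$D_{r_i}(\beta B,\alpha A)=D_{r_i}(\beta B,\beta A)+D_{r_i}(\beta A,\alpha A)+\beta\langle\nabla r_i(\beta A)-\nabla r_i(\alpha A),d_l\rangle.$$

We use three facts.

- The term $\langle\nabla F(\alpha A),d_l\rangle$ has mean zero, because $d_l$ is a martingale difference.
- The term $D_{r_i}(\beta A,\alpha A)$ has mean zero, because $i$ is independent of $A$ and $\sum_ir_i=0$.
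- By (A1), $D_{r_i}(\beta B,\beta A)\le\frac\delta2\beta^2\|d_l\|^2$.

Taking expectations, we obtain

$$-\beta\,\mathbb E\langle\nabla r_i(\beta A)-\nabla r_i(\alpha A),d_l\rangle\le\mathbb E[F(\beta X_l)-F(\beta X_{l-1})]+\mathbb ED_F(\beta A,\alpha A)+\frac\delta2\beta^2\,\mathbb E\|d_l\|^2.$$

Now sum over $l$. The first term on the right telescopes to $\mathbb EF(\beta X)-F(\beta X_0)$. This is at most $\beta\Delta$, since $F$ is convex and nonnegative and $F(0)=0$. Dividing by $b\beta$ gives

$$N(\beta)-N(\alpha)\le\frac\Delta b+\frac{\delta U}{2b}+\frac1b\sum_{l=1}^b\frac{\mathbb ED_F(\beta X_{l-1},\alpha X_{l-1})}\beta.\tag{11}$$

**Step 3: summation over a grid.** For $k=-J,\dots,J$, define $\alpha_k\in(0,1)$ by $\alpha_k/(1-\alpha_k)=(4/3)^k$. We claim that every $z\in\mathbb R^d$ satisfies

$$\sum_{k=-J}^{J-1}\frac{D_F(\alpha_{k+1}z,\alpha_kz)}{\alpha_{k+1}}\le\frac14F(z).\tag{12}$$

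Let $\psi(\tau)=F(\tau z)$. Its derivative is continuous and nondecreasing, and $\psi(0)=\psi'(0)=0$. Integration by parts gives the Stieltjes integrals

$$F(z)=\int_0^1(1-\tau)\,d\psi'(\tau),\qquad D_F(\beta z,\alpha z)=\int_\alpha^\beta(\beta-\tau)\,d\psi'(\tau).$$

For $\beta=\alpha_{k+1}$ and $\tau\in[\alpha_k,\alpha_{k+1}]$, we have

$$\frac{\beta-\tau}{\beta(1-\tau)}=1-\frac{\tau/(1-\tau)}{\beta/(1-\beta)}\le\frac14.$$

Thus the $k$-th term in (12) is at most $\frac14\int_{\alpha_k}^{\alpha_{k+1}}(1-\tau)\,d\psi'(\tau)$, which proves the claim.

Sum (11) over the $2J$ intervals of the grid. By (12), (8) and $b=16J$,

$$N(\alpha_J)-N(\alpha_{-J})\le\frac\Delta8+\frac{\delta U}{16}+\frac\Delta4.\tag{13}$$

**Step 4: the two ends.** Put $\theta=(3/4)^J$. Then $\alpha_{-J}=1-\alpha_J\le\theta$, and $\theta^2\le e^{-J/2}\le1/(4\kappa)$. By (10) and $W\le2\Delta/\lambda$,

$$[N(\alpha_{-J})-N(0)]+[N(1)-N(\alpha_J)]\le\frac\delta2\theta\sqrt{WU}\le\frac\delta4(\theta^2W+U)\le\frac\Delta8+\frac\delta4U.\tag{14}$$

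Combining (9), (13) and (14) gives $-\mathbb E\langle\xi,X\rangle\le\frac12\Delta+\frac9{16}\delta U$. ∎

### A.2 Proof of Lemma 2

Write $x=x_t$, $X=x_{t+1/2}$, $x^+=x_{t+1}$ and $w=w_s$. Let $g=v_t+\nabla F_j(X)-\nabla F_j(x)$, so that $x^+=x-g/\rho$. Expanding the squares gives

$$\frac\rho2\|x^+-u^*\|^2=\frac\rho2\|x-u^*\|^2-\langle g,X-u^*\rangle+\frac\rho2\|x^+-X\|^2-\frac\rho2\|X-x\|^2.\tag{15}$$

We have

$$\rho(X-x^+)=\big[v_t+\nabla F_{i_1}(X)-\nabla F_{i_1}(x)+\rho(X-x)\big]+\big[\nabla(r_j-r_{i_1})(X)-\nabla(r_j-r_{i_1})(x)\big].$$

By (3) and (A1), this vector has norm at most $3\delta\|X-x\|$. Since $\rho=5\delta$, the last two terms of (15) sum to at most

$$\big(\tfrac9{10}-\tfrac52\big)\delta\|X-x\|^2\le-\delta\|X-x\|^2.$$

It remains to bound the inner product. By (4) and (5), $v_t=\nabla F(x)-\frac12\nabla F(w)+\xi$. The index $j$ is independent of the batch, and $X$ depends only on the batch. Averaging over $j$ and using $\mathbb E_t\xi=0$, we get

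$$\mathbb E_t\langle g,X-u^*\rangle=\mathbb E_t\big\langle\nabla F(X)-\tfrac12\nabla F(w),X-u^*\big\rangle+\mathbb E_t\langle\xi,X\rangle.$$

The definition of $D_F$ gives

$$\langle\nabla F(X),X-u^*\rangle=F(X)-F(u^*)+D_F(u^*,X),\tag{16}$$

$$\langle\nabla F(w),X-u^*\rangle=F(X)-F(u^*)-D_F(X,w)+D_F(u^*,w).$$

Hence

$$\begin{aligned}\mathbb E_t\langle g,X-u^*\rangle&=\mathbb E_t\Psi(X)-\tfrac12D_F(u^*,w)+\tfrac12\mathbb E_tD_F(X,w)+\mathbb E_t\langle\xi,X\rangle\\&\ge\mathbb E_t\Psi(X)-\tfrac12D_F(u^*,w)-\delta\,\mathbb E_t\|X-x\|^2,\end{aligned}$$

where the inequality is Lemma 1. Substituting both estimates into (15) proves the lemma. ∎

### A.3 Proof of Lemma 3

Average Lemma 2 over $t=0,\dots,T-1$. Since $x_0=w_s$ and $w_{s+1}$ is chosen uniformly,

$$\mathbb E[\Psi(w_{s+1})\mid w_s]\le\frac12D_F(u^*,w_s)+\frac\rho{2T}\|w_s-u^*\|^2.$$

By (6), $\rho/(2T)\le\lambda/8$. By strong convexity, $\frac\lambda8\|w_s-u^*\|^2\le\frac14[F(w_s)-F(u^*)]$. So the right-hand side is at most $\frac12\Psi(w_s)$. ∎

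### A.4 Proof of Lemma 4

Let $g=\nabla F(x')$. The vector $g+\rho(x'-x)$ equals the vector in (3) minus $\nabla r_c(x')-\nabla r_c(x)$. Therefore

$$\|g+\rho(x'-x)\|\le2\delta\|x'-x\|\le\rho\|x'-x\|.$$

Squaring gives $\|g\|^2\le2\rho\langle g,x-x'\rangle$. Convexity gives $\langle g,x'-u^*\rangle\ge0$. Thus

$$\|g\|^2\le2\rho\langle g,x-u^*\rangle\le10\delta\|g\|\,\|x-u^*\|.\qquad∎$$

### A.5 Proof of Lemma 5

By (16) and strong convexity, every $w$ satisfies

$$\frac\lambda2\|w-u^*\|^2\le\Psi(w)\le\langle\nabla F(w),w-u^*\rangle\le\frac1\lambda\|\nabla F(w)\|^2.$$

Apply Lemma 4 to the last step of Algorithm 2, Lemma 3 to its loop, and Lemma 4 to its first step. This gives

$$\begin{aligned}\mathbb E\|\nabla F(\hat x)\|^2&\le\frac{200\delta^2}\lambda\,\mathbb E\Psi(w_S)\le\frac{200\delta^2}{\lambda^2}\,2^{-S}\|\nabla F(w_0)\|^2\\&\le2\cdot10^4\,\kappa^4\,2^{-S}\lambda^2\|y-u^*\|^2\le\frac{\lambda^2}4\|y-u^*\|^2,\end{aligned}$$

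where the last step uses $2^S\ge(17\kappa)^4\ge8\cdot10^4\kappa^4$. Strong convexity also gives

$$\|y-u^*\|^2\le2\|\hat x-y\|^2+2\lambda^{-2}\|\nabla F(\hat x)\|^2.$$

Take expectations, substitute and rearrange to obtain $\mathbb E\|\nabla F(\hat x)\|^2\le\lambda^2\mathbb E\|\hat x-y\|^2$. This is the claim, because $\nabla F(\hat x)=\nabla f(\hat x)+\lambda(\hat x-y)$. ∎

### A.6 Proof of Theorem 1

We follow the argument of Monteiro and Svaiter (2013). Let $a_k=(k+1)/(2\lambda)$ and $A_k=k(k+1)/(4\lambda)$. Then

$$A_{k+1}=A_k+a_k,\qquad\lambda a_k^2\le A_{k+1},\qquad A_{k+1}y_k=A_k\bar x_k+a_kz_k.$$

Define $E_k=A_k[f(\bar x_k)-f(x^*)]+\frac12\|z_k-x^*\|^2$, and write $g=\nabla f(\bar x_{k+1})$. By convexity of $f$,

$$\begin{aligned}E_{k+1}-E_k&\le A_k\langle g,\bar x_{k+1}-\bar x_k\rangle+a_k\langle g,\bar x_{k+1}-x^*\rangle-a_k\langle g,z_k-x^*\rangle+\frac{a_k^2}2\|g\|^2\\&\le A_{k+1}\Big[\langle g,\bar x_{k+1}-y_k\rangle+\frac1{2\lambda}\|g\|^2\Big]\\&=\frac{A_{k+1}}{2\lambda}\Big[\|g+\lambda(\bar x_{k+1}-y_k)\|^2-\lambda^2\|\bar x_{k+1}-y_k\|^2\Big].\end{aligned}$$

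By Lemma 5, the last expression has nonpositive conditional expectation. Hence $\mathbb EE_K\le\frac12\|z_0-x^*\|^2$, and so

$$\mathbb E[f(\bar x_K)-f(x^*)]\le\frac{2\lambda}{K^2}\|z_0-x^*\|^2.$$

One outer iteration makes at most $3n+2+S\,(n+T(b+2))$ contacts. For $\kappa=n/\ln n$, we have $T=\mathcal O(n/\log n)$ and $b,S=\mathcal O(\log n)$. The count is therefore $\mathcal O(n\log n)$. ∎

### A.7 Proof of Corollary 1

Start at $z_0=0$ with $\lambda=\delta\ln n/n$. For $\mu=0$, apply Theorem 1 with $K=\lceil\sqrt{2\lambda R^2/\epsilon}\,\rceil$.

For $\mu>0$, take $K=\lceil\sqrt{8\lambda/\mu}\,\rceil$. Theorem 1 and strong convexity give

$$\mathbb E\|\bar x_K-x^*\|^2\le\frac{4\lambda}{\mu K^2}\|z_0-x^*\|^2\le\frac12\|z_0-x^*\|^2.$$

So $\lceil\log_2(1/\epsilon)\rceil$ runs suffice, each started at the output of the previous one. Every run costs $\mathcal O(Kn\log n)$ contacts. ∎

## B Proofs for Section 3

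### B.1 Proof of Lemma 6

Links of the same parity involve disjoint coordinates, and the Hessian of each link lies between $0$ and $4I$. Hence every $\nabla^2f_i$ lies between $\mu I$ and $(\mu+\delta)I$, and so does $\nabla^2f$. This gives strong convexity and (A1).

The average is

$$f(x)=\frac\mu2\|x\|^2+\frac\delta{4n}\sum_{p=1}^P\sum_{k=1}^{H+1}h_k(x^p).$$

It is strictly convex even for $\mu=0$, because $z_0$ is fixed. With the convention $z_{H+1}=qz_H$, the optimality conditions for one block are

$$\frac\delta{2n}(2z_k-z_{k-1}-z_{k+1})+\mu z_k=0,\qquad1\le k\le H.$$

By the choice of $q$, the vector $z_k=aq^k$ satisfies them. ∎

### B.2 Proof of Lemma 7

For $s=(s_1,\dots,s_P)$, let $\mathcal U_s=\{x:x^p_k=0\text{ for all }p\text{ and all }k>s_p\}$. On this subspace, the only link of block $p$ that can have a nonzero derivative in a coordinate $k>s_p$ is $h_{s_p+1}$. So $\mathcal U_s$ is $i$-invariant unless client $i$ holds that link in a block with $s_p<H$.

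In the exceptional case, increasing $s_p$ by one makes the subspace $i$-invariant, since the next link belongs to the other client of the pair. Every $\mathcal U_s$ is $1$-invariant, and $\mathcal V_0=\{0\}$. By induction, $\mathcal V_C\subseteq\mathcal U_s$ for some $s$ with $\sum_ps_p\le C$. ∎

### B.3 Proof of Theorem 2

It suffices to prove each term on its own instance and then choose the instance with the larger bound. Note that $P\ge n/4$.

**The term $n$.** Let $d=n$ and $a=R/\sqrt{n-1}$. Let $c=\mu$ if $\mu>0$, and $c=8\epsilon/R^2$ otherwise. Set

$$f_1(x)=\frac c2\|x\|^2,\qquad f_i(x)=\frac c2\|x\|^2-cna\,x_i\quad(i\ge2).$$

Then (A1) holds and $x^*=(0,a,\dots,a)$. In both cases, $\epsilon$-accuracy implies $\mathbb E\|\hat x-x^*\|^2\le R^2/4$. Under (A2), $\hat x_i=0$ unless client $i$ has been contacted. Thus $\|\hat x-x^*\|^2\ge a^2(n-1-C)$, and $\mathbb EC\ge\frac34(n-1)$.

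**The second term for $\mu=0$.** Let $H=\lfloor\sqrt{\delta R^2/(9n\epsilon)}\rfloor$. If $H=0$, the term $n$ already dominates. Otherwise use (7) with $a=R/\sqrt{PH}$. Here $q=1$, $\|x^*\|=R$ and $f(x^*)=0$.

By Lemma 7, at least $P-C/H$ blocks have $\hat x^p_H=0$. In each of them, $\sum_kh_k(\hat x^p)\ge a^2/H$ by the Cauchy–Schwarz inequality. If $\mathbb EC\le PH/2$, then

$$\mathbb Ef(\hat x)\ge\frac\delta{4n}\cdot\frac{a^2}H\cdot\frac P2=\frac{\delta R^2}{8nH^2}>\epsilon.$$

Hence $\mathbb EC>PH/2=\Omega(\sqrt{n\delta R^2/\epsilon})$.

**The second term for $\mu>0$.** Use (7) with $H$ large enough that $q^{2H}\le\epsilon$, and choose $a$ so that $\|x^*\|=R$. Lemmas 6 and 7 and Jensen's inequality give

$$\epsilon\ge\frac{\mathbb E\|\hat x-x^*\|^2}{\|x^*\|^2}\ge\mathbb E\bigg[\frac1P\sum_{p=1}^P\frac{q^{2s_p}-q^{2H}}{1-q^{2H}}\bigg]\ge q^{2\mathbb EC/P}-\epsilon.$$

Moreover, $\ln(1/q)\le q^{-1/2}-q^{1/2}=\sqrt{2n\mu/\delta}$. Since $\epsilon\le1/4$, we conclude that

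$$\mathbb EC\ge\frac P2\sqrt{\frac\delta{2n\mu}}\,\ln\frac1{2\epsilon}=\Omega\Big(\sqrt{n\delta/\mu}\,\log(1/\epsilon)\Big).\qquad∎$$
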